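\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage[colorlinks, linkcolor=purple, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Witt}{Witt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

\title{Starlike annuli and the exponential map\\ of the Segal-Neretin semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

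\begin{document}

\maketitle

\begin{abstract}
The Segal-Neretin semigroup of annuli plays the role of a complexification of the diffeomorphism group of the circle.
Henriques and Tener enlarged it to include annuli whose two boundary curves touch, and proved that every such annulus is a time-ordered exponential of inward pointing vector fields.

We give a short proof of their theorem.
Two Riemann maps turn any annulus into the region between the unit circle and a starlike curve, as one sees from a single Cauchy integral.
The path of vector fields is then given by an explicit formula.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Lie algebra $\Witt$ of smooth complexified vector fields on $S^1=\bbR/2\pi\bbZ$ contains the cone
\[
\Witt^{in}:=\big\{f(\theta)\partial_\theta \,\big|\, \im f\ge 0\big\}
\]
of inward pointing vector fields.
Although no Lie group integrates $\Witt$, Segal \cite{Segal} and Neretin \cite{Neretin} found a semigroup that takes its place: the semigroup of complex annuli, composed by gluing.
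In the version $\Ann$ introduced by Henriques and Tener \cite{HT24}, the two boundary curves of an annulus may meet along any closed set, called the \emph{thin part}.

Throughout, smooth means $C^\infty$, and a \emph{disc} is a compact subset of $\bbC$ bounded by a smoothly embedded circle.

\begin{defn}\label{def: framing}
An \emph{annulus} is a set $A=D_{out}\setminus \mathring D_{in}$, where $D_{in}\subseteq D_{out}$ are discs, together with counterclockwise diffeomorphisms $\varphi_{in}:S^1\to\partial D_{in}$ and $\varphi_{out}:S^1\to\partial D_{out}$.

A \emph{framing} of $A$ is a smooth\footnote{We mean smooth as a map into $\bbC$. There is also a formulation in terms of ringed spaces \cite[\S4]{HT24}. Appendix~\ref{sec: appendix} shows that it is then satisfied too.} surjection $h:S^1\times[0,1]\to A$ such that
\begin{enumerate}
\item $h(\,\cdot\,,0)=\varphi_{in}$ and $h(\,\cdot\,,1)=\varphi_{out}$,
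\item $h(\,\cdot\,,t)$ is an embedding for every $t$,
\item the function $X:=-h_t/h_\theta$ satisfies $\im X\ge 0$.
\end{enumerate}
\end{defn}

The subscripts $t$ and $\theta$ denote partial derivatives.
Since $\det(h_t,h_\theta)=|h_\theta|^2\im X$, the third condition says that $h$ has non-negative Jacobian.
It also says that $t\mapsto X(\,\cdot\,,t)\partial_\theta$ is a path in $\Witt^{in}$.
In the terminology of \cite{HT24}, a path that comes from a framing of $A$ is \emph{geometrically exponentiable}, and $A$ is its \emph{time-ordered exponential}, written
\begin{equation}\label{eq: Prod}
A=\prod_{1\ge\tau\ge0}\Exp\big(X(\tau)d\tau\big).
\end{equation}
The elements of $\Ann$ are isomorphism classes of annuli.
We will frame an arbitrary representative, so the notion of isomorphism will play no role.
The purpose of this paper is to give a simpler proof of the following result:

\begin{thm}[{Henriques--Tener \cite[Thm.~1.2, Cor.~4.17]{HT24}}]\label{thm: main}
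Every annulus has a framing.
Thus every $A\in\Ann$ is of the form \eqref{eq: Prod} for some smooth, geometrically exponentiable path $X:[0,1]\to\Witt^{in}$.
\end{thm}

This theorem underlies the construction of the Virasoro central extension of $\Ann$ \cite[\S5]{HT24} and of its representations \cite{HT25}.
The only earlier proof that we know is the original one, which is also the one cited in \cite[\S2.2]{HT26}.
It uses two line fields.
One is defined near the thin part, by welding in a disc and uniformising.
The other comes from a Dirichlet problem on the rest of $A$, a region that may have cusps and infinitely many components.
The two are patched by a partition of unity and integrated to a foliation, whose leaves are then parametrised by arc length.

Our proof makes no distinction between the thin part and the rest, and needs no welding, patching, or integration of line fields.
We first make the outer boundary round by a Riemann map, and then make the inner boundary round by an exterior Riemann map.
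The second step spoils the roundness of the outer boundary, but \emph{leaves it starlike} (Section~\ref{sec: starlike}).
So both boundaries are now graphs in polar coordinates, and we may interpolate between them (Section~\ref{sec: framing}).
Beyond Cauchy's formula, the one result that this argument quotes is the Riemann mapping theorem for discs with smooth boundary, which the original proof uses as well.

We retain from \cite{HT24} the idea of making the outer boundary round, and that of sweeping out $A$ along arcs that join its two boundaries while adjusting the parametrisation.
Our two Riemann maps are the first two steps of Koebe's iteration for mapping onto a circle domain \cite{Koebe}.
The inequality responsible for starlikeness, Lemma~\ref{lem: key}, is the analogue for Green's functions of the estimate behind Tur\'an's inequality \cite{Turan}: a polynomial $p$ of degree $n$ with all its zeros in the unit disc satisfies $\re(zp'/p)\ge n/2$ outside that disc.
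Passing from polynomials to Green's functions in this way is classical, see for example Walsh \cite{Walsh}, and we claim no novelty for the lemma.
Our contribution is the observation that it applies however the two boundaries touch, and that it reduces Theorem~\ref{thm: main} to a formula.

\section{Starlike annuli}\label{sec: starlike}

Let $\bbD$ be the closed unit disc. For any disc $D$, write $D^*:=\bbC\setminus\mathring D$ for its closed exterior.
A map between two discs, or between two closed exteriors, will be called \emph{conformal} if it is a diffeomorphism of manifolds with boundary and is holomorphic in the interior.
By continuity, the differential of a conformal map is multiplication by a non-zero complex number at every point, boundary points included.

\begin{thm}[{Smooth Riemann mapping theorem, \cite[Thm.~8.2]{Bell}, \cite[\S3.3]{Pommerenke}}]\label{thm: Riemann}
For every disc $D$ and every $p\in\mathring D$, there is a conformal map $D\to\bbD$ that sends $p$ to $0$. \hfill$\square$
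\end{thm}

Inversion gives the exterior version.
Let $j(z):=1/(z-p)$, and let $R$ be a conformal map of the disc $j(D^*)\cup\{0\}$ onto $\bbD$ with $R(0)=0$.
Then
\[
G:=1/(R\circ j)\,:\,D^*\to\bbD^*
\]
is conformal, and $G(z)/z$ is holomorphic and non-zero at $\infty$. We call $G$ an \emph{exterior map} of $D$.

\begin{defn}
Given a smooth $2\pi$-periodic function $u:\bbR\to[0,\infty)$, the associated \emph{starlike annulus} is the set
\[
A_u:=\big\{e^{x+iy}\,\big|\,y\in\bbR,\ 0\le x\le u(y)\big\}.
\]
\end{defn}

Here is one with two thin points, drawn with some of the curves $x=t\,u(y)$, $0\le t\le1$:
\[
\begin{tikzpicture}[scale=1.1]
\draw[thick, blue, fill=gray!25] plot[domain=0:360, samples=121, smooth] (\x:{exp(0.7*cos(\x)*cos(\x))});
\foreach \s in {0.25,0.5,0.75}
  {\draw[gray] plot[domain=0:360, samples=121, smooth] (\x:{exp(\s*0.7*cos(\x)*cos(\x))});}
\draw[thick, red, fill=white] (0,0) circle (1);
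\fill (0,0) circle (0.03) node[below] {$\scriptstyle 0$};
\end{tikzpicture}
\]

Let $\cL$ be the set of smooth functions $a:\bbR\to\bbR$ with $a'>0$ and $a(\theta+2\pi)=a(\theta)+2\pi$.
These are the lifts of the orientation preserving diffeomorphisms of $S^1$.
The set $\cL$ is convex, and is a group under composition.
The goal of this section is to show that every annulus can be made starlike:

\begin{prop}\label{prop: starlike}
Let $A=D_{out}\setminus\mathring D_{in}$ be an annulus.
Let $F:D_{out}\to\bbD$ be conformal, and let $G$ be an exterior map of the disc $F(D_{in})$.
Then $\Phi:=G\circ F$ maps $A$ bijectively onto a starlike annulus $A_u$, and there exist $a,b\in\cL$ such that
\begin{equation}\label{eq: boundary}
\Phi\big(\varphi_{in}(\theta)\big)=e^{ia(\theta)},
\qquad\quad
\Phi\big(\varphi_{out}(\theta)\big)=e^{u(b(\theta))+ib(\theta)}.
\end{equation}
\end{prop}

The proof rests on one inequality:

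\begin{lem}\label{lem: key}
If $G$ is an exterior map of a disc $D\subseteq\bbD$, then
\[
\re\frac{zG'(z)}{G(z)}\,\ge\,\frac12\qquad\text{for all }|z|\ge1.
\]
\end{lem}

\begin{proof}
The function $G'/G$ is smooth on $D^*\supseteq\bbD^*$, holomorphic in the interior, and tends to zero at $\infty$.
By continuity, it is enough to treat $|z|>1$.
Parametrise $\partial D$ counterclockwise by $\zeta(s):=G^{-1}(e^{is})$, so that $G'(\zeta)\,d\zeta/G(\zeta)=i\,ds$.
Cauchy's formula for the exterior of $D$ gives
\[
\frac{zG'(z)}{G(z)}
=\frac{z}{2\pi i}\int_{\partial D}\frac{G'(\zeta)}{G(\zeta)}\,\frac{d\zeta}{z-\zeta}
=\frac1{2\pi}\int_0^{2\pi}\frac{z}{z-\zeta(s)}\,ds.
\]
Since $|\zeta|\le1<|z|$, the integrand satisfies
\[
\re\frac{z}{z-\zeta}=\frac12+\frac{|z|^2-|\zeta|^2}{2|z-\zeta|^2}\,\ge\,\frac12.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: starlike}]
Let $D:=F(D_{in})\subseteq\bbD$.
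Then $F(A)=D^*\setminus\{|z|>1\}$, so $\Phi$ is defined and injective on $A$.

We begin with the curve $\Gamma:=G(\partial\bbD)$. Write
\[
G(e^{is})=e^{r(s)+i\beta(s)},
\]
where $r$ and $\beta$ are smooth real functions, and $r\ge0$ is $2\pi$-periodic.
Taking the logarithmic derivative in $s$ gives $\beta'(s)=\re\big(zG'(z)/G(z)\big)$ at $z=e^{is}$.
Hence $\beta'\ge\frac12$ by Lemma~\ref{lem: key}.
As $G$ has no zeros and $G(z)/z$ has a non-zero limit at $\infty$, the loop $G(e^{is})$ winds once around the origin.
Therefore $\beta\in\cL$.
The function
\[
u:=r\circ\beta^{-1}
\]
is then smooth, non-negative and $2\pi$-periodic, and $\Gamma=\{e^{u(y)+iy}\,|\,y\in\bbR\}$.

The set $W:=G(\{|z|>1\})$ is open, connected, unbounded and disjoint from $\Gamma$, and $W\cup\Gamma=G(\bbD^*)$ is closed in $\bbC$.
So $W$ is the unbounded component of $\bbC\setminus\Gamma$, namely $\{e^{x+iy}\,|\,x>u(y)\}$.
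It follows that $\Phi(A)=\bbD^*\setminus W=A_u$.

Finally, conformal maps preserve boundary orientations, so $\Phi\circ\varphi_{in}=e^{ia}$ and $F\circ\varphi_{out}=e^{ic}$ for some $a,c\in\cL$.
Setting $b:=\beta\circ c$ gives \eqref{eq: boundary}.
\end{proof}

\section{Annuli as time-ordered exponentials}\label{sec: framing}

It remains to interpolate between the two curves in \eqref{eq: boundary}.

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Given an annulus $A$, choose $F$ and $G$ by Theorem~\ref{thm: Riemann}, and let $u$, $a$, $b$ be as in Proposition~\ref{prop: starlike}. Set
\begin{equation}\label{eq: framing}
\alpha(\theta,t):=(1-t)\,a(\theta)+t\,b(\theta),
\qquad
k:=e^{t\,u(\alpha)+i\alpha},
\qquad
h:=F^{-1}\circ G^{-1}\circ k.
\end{equation}
We claim that $h$ is a framing of $A$.

By convexity, $\alpha(\,\cdot\,,t)\in\cL$ for each $t\in[0,1]$.
So $k$ is a smooth function on $S^1\times[0,1]$, and $k(\,\cdot\,,t)$ is an embedding with image $\{e^{t\,u(y)+iy}\,|\,y\in\bbR\}$.
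The union of these curves is $A_u=\Phi(A)$.
Since $F$ and $G$ are diffeomorphisms up to the boundary, $h$ is a smooth surjection onto $A$, and each $h(\,\cdot\,,t)$ is an embedding.
By \eqref{eq: boundary}, $h(\,\cdot\,,0)=\varphi_{in}$ and $h(\,\cdot\,,1)=\varphi_{out}$.

Applying the chain rule to $k=G\circ F\circ h$, we get $k_t=\lambda h_t$ and $k_\theta=\lambda h_\theta$ with the same non-zero complex factor $\lambda=G'(F(h))F'(h)$.
Hence $X=-h_t/h_\theta=-k_t/k_\theta$. From
\[
k_\theta/k=\big(i+t\,u'(\alpha)\big)\alpha_\theta
\qquad\text{and}\qquad
k_t/k=u(\alpha)+\big(i+t\,u'(\alpha)\big)(b-a),
\]
we obtain
\begin{equation}\label{eq: X}
X=\frac1{\alpha_\theta}\bigg(a-b-\frac{u(\alpha)}{i+t\,u'(\alpha)}\bigg).
\end{equation}
As $\alpha_\theta>0$ and $u\ge0$, this function is smooth, and
\[
\im X=\frac{u(\alpha)}{\alpha_\theta\,\big(1+t^2u'(\alpha)^2\big)}\,\ge\,0.\qedhere
\]
\end{proof}

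\begin{remark}
The construction needs no modification for families (compare \cite[Props.~4.15 and~4.20]{HT24}).
Suppose that $\varphi_{in}$ and $\varphi_{out}$ depend smoothly on a parameter $m$.
Working locally in $m$, fix a point $p$ interior to all the discs $D_{in}$, and normalise by $F(p)=0$, $F'(p)>0$ and $\lim_{z\to\infty}G(z)/z>0$.
The normalised Riemann maps of a smooth family of discs are jointly smooth in the point and the parameter, up to the boundary (\cite[Thm.~28.1]{Bell}, in the form recalled in \cite[Thm.~3.2]{HT24}).
The lifts $a$, $c$, $\beta$ are unique up to adding constants in $2\pi\bbZ$, so they can locally be chosen smooth in $m$.
Then $u$ and $b$ are smooth in $m$, and so are the framing \eqref{eq: framing} and the path \eqref{eq: X}.
\end{remark}

\appendix

\section{Smooth maps into annuli}\label{sec: appendix}

In \cite[\S2]{HT24}, an annulus is also regarded as a ringed space.
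For $U\subseteq A$ open, $\cO_A(U)$ consists of the continuous functions on $U$ that are holomorphic on $U\cap\mathring A$ and restrict smoothly to each of the two boundary curves.
In that language, a map $h$ into $A$ is smooth if $f\circ h$ is smooth for every local section $f$ of $\cO_A$.
By the next lemma, this holds for every smooth map into $\bbC$ with image in $A$, and in particular for \eqref{eq: framing}.
The lemma is the local form of \cite[Thm.~A.1]{HT24}, which is proved there by conformal welding.
We include a direct proof, so that Theorem~\ref{thm: main} is established in both formulations without appeal to that paper.

We use two classical facts about a disc $D$.
\begin{enumerate}
\item \emph{The Plemelj decomposition} (\cite[Ch.~2]{Muskhelishvili}, and \cite[Ch.~3]{Bell} for smoothness).
Every smooth function $g$ on $\partial D$ can be written as $g^+-g^-$, where $g^+$ is smooth on $D$, $g^-$ is smooth on $D^*$, and both are holomorphic in the interior. They are given by the Cauchy integral of $g$ on the two sides of the curve.
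\item \emph{A consequence of Morera's theorem.}
A continuous function on an open subset of $\bbC$ that is holomorphic off $\partial D$ is holomorphic.
\end{enumerate}

\begin{lem}
Let $f\in\cO_A(U)$ and $p\in U$. Then $p$ has an open neighbourhood $V\subset\bbC$ such that $f|_{V\cap A}$ extends to a smooth function on $V$.
\end{lem}

\begin{proof}
Choose a smooth function $\chi$ on $\bbC$ with $\supp(\chi)\cap A\subseteq U$ and $\chi=1$ on an open neighbourhood $V$ of $p$.
Extended by zero, $\chi f$ is smooth on each boundary curve.
Let $g^+_{in}-g^-_{in}$ and $g^+_{out}-g^-_{out}$ be its Plemelj decompositions on $\partial D_{in}$ and $\partial D_{out}$, and define $H:V\to\bbC$ by
\[
H:=\begin{cases}
g^+_{in}-g^+_{out} & \text{on }V\cap D_{in},\\
f+g^-_{in}-g^+_{out} & \text{on }V\cap A,\\
g^-_{in}-g^-_{out} & \text{on }V\cap D_{out}^*.
\end{cases}
\]
The first two formulas agree along $D_{in}\cap A=\partial D_{in}$, and the last two agree along $A\cap D^*_{out}=\partial D_{out}$.
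A point of $D_{in}\cap D^*_{out}$ lies on both curves, so all three agree there.
Thus $H$ is continuous, and it is holomorphic off the two curves.
By the second fact applied to $D_{in}$, it is holomorphic on $V\setminus\partial D_{out}$.
By the same fact applied to $D_{out}$, it is holomorphic on $V$.
On $V\cap A$ we now have $f=H-g^-_{in}+g^+_{out}$, and each of the three terms extends smoothly to $V$.
\end{proof}

\end{document}
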